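\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Selling Multiple Units of Complements and Substitutes\\ with Packaging Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a market for indivisible items in which the seller bears packaging costs and prices are anonymous and linear in packages. Finster proved that a Walrasian equilibrium exists if there is one unit of each variety, values are superadditive, and costs are subadditive. Firstly, we give a necessary and sufficient condition for guaranteed existence that applies to every supply and every signed graph of complements and substitutes. It contains Finster's theorem, and it admits markets with many units, with substitutes, and with positive packaging costs. It also shows that his theorem extends unchanged to a multi-unit supply if and only if there are at most two varieties. Secondly, for supermodular values, packaging discounts, and at most $m$ units per variety, we show that the compensation needed to support an efficient allocation is in the worst case $\ln m+O(1)$ times welfare, whatever the number of buyers and varieties.
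\end{abstract}

\section{Introduction}

Sellers of spectrum, land, or transport capacity often hold several copies of a good, and they care about which goods end up with the same buyer. \citet{Finster} describes such a seller by \emph{packaging costs} and asks for Walrasian prices that are anonymous and linear in packages. His main theorem (Theorem~1 there) states that these prices exist under three hypotheses: each variety comes in a single unit, the buyers' values are superadditive, and the seller's costs are subadditive. The model is much wider than the theorem. Its costs are interdependent across packages only when there are multiple units, and its soft caps on concentration require positive packaging costs.

This article determines how far the three hypotheses can be relaxed. We describe a market by its supply and by a signed \emph{interaction graph} on the varieties. Positive edges join complements and negative edges join substitutes. Among mutual complements, interactions of any order are allowed. Finster's theorem concerns the complete positive graph with unit supply.

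Our first result, Theorem~\ref{th:main}, characterizes the markets in which an equilibrium exists for all buyers who respect the graph. There are three conditions. No cycle may contain a negative edge or a variety with several units. A variety with several units may have more than two neighbors only if it has exactly two units and all its neighbors are single-unit complements. Finally, the seller's packaging costs must weakly favor bundling complements and separating substitutes. If one of the first two conditions fails, no cost function can restore the guarantee.

For instance, take two estates of unique land plots, with arbitrary complementarities inside each estate. A plot of the first is linked to a plot of the second by a chain of pipeline segments, each with any number of slots for sale at increasing marginal cost. An equilibrium exists in this market, also if the seller gives quantity-dependent discounts on adjacent segments. By contrast, three mutual complements and one extra unit suffice to destroy the guarantee. For unrestricted superadditive buyers, we obtain a complete answer in Finster's model: existence is guaranteed exactly when costs are subadditive and there is either one unit per variety or at most two varieties (Corollary~\ref{cor:finster}).

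Our second result, Theorem~\ref{th:gap}, applies to every supply and needs no graph. We measure the distance from equilibrium by the least total payment that compensates all agents for their forgone choices at package-linear prices. With supermodular values, packaging discounts, and at most $m$ units per variety, the worst ratio of this payment to welfare is $\ln m+O(1)$, and it is zero for $m=1$. With merely superadditive values, it is unbounded already for $m=2$.

Anonymous package prices for superadditive buyers and unit supply go back to \citet{Parkes}, \citet{BO}, \citet{LP}, and \citet{SY}. Signed value graphs appear in \citet{COP15}, who obtain equilibria with item prices on sign-consistent trees with unit supply; \citet{COP18} study richer pricing rules for such valuations. Item prices also exist for unimodular demand types \citep{DKM,BK,LY}, which cover signed paths with any supply. Without packaging costs, these two special cases of our theorem are therefore known, with simpler prices. In general our markets have no equilibrium in item prices, even on a tree (Example~\ref{ex:star}). \citet{BHT} prove existence with multiple units and quadratic prices, for an equilibrium notion in which the seller need not maximize profit. The logarithmic bounds of \citet{DFTW} concern a different quantity, the welfare lost by fixing the bundles in advance.

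Our proofs build on the linear programming duality of \citet{BO}. They also use three familiar techniques: rounding a random assignment by network flows \citep[cf.][]{BCKM}, gluing distributions along a tree \citep{Vorobev}, and greedy selection under a budget \citep[cf.][]{KMN}.

Section~\ref{sec:model} sets up the market, and Section~\ref{sec:we} gives the duality. Section~\ref{sec:existence} characterizes existence, and Section~\ref{sec:approx} treats approximate equilibria. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} discuss the results and conclude. Proofs not given in the text are in the appendix.

\section{The Market with Packaging Costs}\label{sec:model}

\subsection{Preliminaries}

The set of varieties is $N=\{1,\dots,n\}$, and the supply of variety $j$ is an integer $\Omega_j\ge1$. A variety is \emph{single-unit} if $\Omega_j=1$ and \emph{multi-unit} otherwise. A \emph{package} is a subset of $N$; we abbreviate $\{a,b\}$ to $ab$. For a multiset $k=(k_S)$ of nonempty packages and a nonempty $Q\subseteq N$, let
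\[
r_Q(k)=\sum_{S\supseteq Q}k_S,\qquad \Omega_Q=\min_{j\in Q}\Omega_j .
\]
The set of feasible multisets is $\K=\{k: r_j(k)\le\Omega_j\text{ for all }j\}$. We write $k+S$ for $k$ with one more copy of $S$, and $k+\emptyset=k$. As usual, $x^+=\max\{x,0\}$.

\subsection{Agents and Preferences}

There are $L\ge1$ buyers. As in Finster's theorem, each buyer $l$ takes at most one package and has a valuation $v^l:2^N\to\R$ with $v^l(\emptyset)=0$. A valuation is \emph{superadditive} if $v(S\cup T)\ge v(S)+v(T)$ for disjoint $S,T$. A buyer is \emph{single-minded} if he has a fixed nonnegative value for the supersets of one nonempty package and value zero otherwise.

The seller has a cost function $C:\K\to\R$ with $C(0)=0$. It is \emph{subadditive} if merging packages never raises it, that is,
\[
C(k+(S\cup T))\le C(k+S+T)\qquad\text{whenever }S\cap T=\emptyset\text{ and }k+S+T\in\K .
\]
It is \emph{incremental} if
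\begin{equation}\label{eq:cost}
C(k)=\sum_{\emptyset\ne Q\subseteq N}f_Q(r_Q(k))
\end{equation}
for convex functions $f_Q:\{0,\dots,\Omega_Q\}\to\R$ with $f_Q(0)=0$. We extend each $f_Q$ by linear interpolation. For $|Q|\ge2$, the increments of $f_Q$ are the \emph{packaging costs} of $Q$.

In \citet{Finster}, a \emph{cost function graph} specifies which supersets of $Q$ are counted in the argument of $f_Q$, and \eqref{eq:cost} is the case of a complete cost function graph. For $n\le2$, there is no other such graph. With unit supply, every cost function graph yields a cost $\sum_S c^0(S)k_S$, which has the form \eqref{eq:cost} by M\"obius inversion.

\begin{definition}[Interaction graph]
An \emph{interaction graph} $G$ is a simple graph on $N$ whose edges are divided into positive edges $E^+$ and negative edges $E^-$. Let $\Q$ be the set of nonempty cliques of $(N,E^+)$, including singletons. The sets in $\Q\cup E^-$ are the \emph{terms} of $G$.
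\begin{itemize}
\item[(a)] A valuation \emph{follows} $G$ if
\[
v(S)=v_+(S)+\sum_{e\in E^-,\,e\subseteq S}\alpha_e,\qquad v_+(S)=\sum_{Q\in\Q,\,Q\subseteq S}\alpha_Q ,
\]
where $v_+$ is superadditive and $\alpha_e\le0$ for all $e\in E^-$.
\item[(b)] An incremental cost function is \emph{supported on} $G$ if $f_Q=0$ unless $Q$ is a term. It \emph{follows} $G$ if, in addition, $C_+(k):=\sum_{Q\in\Q}f_Q(r_Q(k))$ is subadditive and $f_e$ is nondecreasing for all $e\in E^-$.
\end{itemize}
\end{definition}

If $G$ is complete and positive, then the valuations that follow $G$ are exactly the superadditive ones, and every incremental cost function is supported on $G$. For any $G$, valuations and costs that follow $G$ satisfy
\begin{equation}\label{eq:signs}
\alpha_e\ge0\quad\text{and}\quad f_e\text{ is nonincreasing},\qquad\text{for all }e\in E^+ .
\end{equation}
To see this, merge the two singletons in $e$; for the cost, do so in the presence of $0,\dots,\Omega_e-1$ copies of $e$.

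\subsection{Prices and Equilibrium}

An \emph{allocation} $\pi=(S_1,\dots,S_L)$ gives each buyer a possibly empty package such that $k(\pi):=S_1+\dots+S_L\in\K$. Equivalently, it is a $0/1$ matrix $(z_{lj})$ whose $j$th column sum is at most $\Omega_j$. Its welfare is $w(\pi)=\sum_l v^l(S_l)-C(k(\pi))$. The maximum welfare is denoted by $W$, and $W\ge0$.

Prices are a function $p:2^N\to\R$ with $p(\emptyset)=0$, extended by $p(k)=\sum_S k_Sp(S)$. The pair $(p,\pi)$ is a \emph{package-linear Walrasian equilibrium}, or simply an \emph{equilibrium}, if each $S_l$ maximizes $v^l-p$ over $2^N$ and $k(\pi)$ maximizes $p-C$ over $\K$.

\section{Walrasian Equilibrium}\label{sec:we}

Let
\[
\mathcal V(p)=\sum_l\max_S\{v^l(S)-p(S)\}+\max_{k\in\K}\{p(k)-C(k)\}
\]
be the sum of the indirect utilities. Payments cancel, so $\mathcal V(p)-w(\pi)$ is the total utility that the agents forgo by accepting $\pi$ at prices $p$. Following \citet{GHP}, we call it the \emph{uplift}. It is zero exactly at an equilibrium.

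Anonymous prices cannot stop the seller from planning to serve the same buyer twice. Accordingly, a \emph{relaxed allocation} $\sigma$ is a multiset of pairs $(l,S)$, $S\neq\emptyset$, whose packages form a multiset $k(\sigma)\in\K$. Let $\nu_l(\sigma)$ be the number of pairs that name buyer $l$, and let $w(\sigma)=\sum_{(l,S)\in\sigma}v^l(S)-C(k(\sigma))$. A lottery over relaxed allocations is \emph{admissible} if $\E\,\nu_l\le1$ for all $l$. Let $W^*$ be the largest expected welfare of an admissible lottery. Then $W^*\ge W$, and linear programming duality gives
\begin{equation}\label{eq:dual}
W^*=\min_{u\in\R^L_+}\Big\{\sum_l u_l+\Pi(u)\Big\},\qquad \Pi(u):=\max_\sigma\Big\{w(\sigma)-\sum_l u_l\nu_l(\sigma)\Big\}.
\end{equation}
The next statement is the criterion of \citet{BO} for anonymous package prices, with a cost function added.\footnote{The program SWLP in \citet{Finster} admits fractional multisets outside the convex hull of $\K$. With three single-unit varieties, zero costs, and three single-minded buyers who value the three pairs at $1$, its value is at least $3/2$, whereas $W=W^*=1$. A gap in that program thus does not prove nonexistence, and we do not use it.}

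\begin{proposition}\label{prop:dual}
For any valuations and any cost function, the minimum uplift is $W^*-W$. In particular, an equilibrium exists if and only if $W^*=W$. If $u$ is optimal in \eqref{eq:dual}, the minimum is attained by any efficient allocation and the prices $p(S)=\max_l\{v^l(S)-u_l\}$, $S\ne\emptyset$.
\end{proposition}

\begin{proof}
Given $p$, let $u_l\ge0$ be the indirect utility of buyer $l$. Then $v^l(S)-u_l\le p(S)$, so $\Pi(u)$ is at most the seller's indirect utility. Hence $\mathcal V(p)\ge W^*$. At the prices in the statement, the indirect utility of buyer $l$ is at most $u_l$, and that of the seller is $\Pi(u)$. Hence $\min_p\mathcal V(p)=W^*$.
\end{proof}

\begin{example}\label{ex:triangle}
There are two units of $d$, one unit each of $a$ and $b$, and no costs. Four single-minded buyers value $da$, $db$, $ab$, and $d$, respectively, at $1$. No three can be served, so $W=2$. The fair lottery between $\{da,db\}$ and $\{ab,d,d\}$, with both copies of the package $d$ going to the fourth buyer, is admissible. It has welfare $5/2$, so there is no equilibrium.
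\end{example}

\section{Equilibrium Existence}\label{sec:existence}

\begin{theorem}\label{th:main}
Fix a supply $\Omega$, an interaction graph $G$, and an incremental cost function $C$ supported on $G$. A package-linear Walrasian equilibrium exists for every finite set of buyers whose valuations follow $G$ if and only if the following hold.
\begin{itemize}
\item[(i)] No cycle of $G$ contains a negative edge or a multi-unit variety.
\item[(ii)] If a multi-unit variety has three or more neighbors, then it has exactly two units, its neighbors are single-unit, and its edges are positive.
\item[(iii)] $C$ follows $G$.
\end{itemize}
If (i) or (ii) fails, then for every cost function $C:\K\to\R$, incremental or not, there are buyers following $G$ for whom no equilibrium exists.
\end{theorem}

The counterexamples use only monotone valuations with pairwise interactions, which are integer-valued if $C$ is. The characterization is thus the same for this narrower class of buyers.

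\begin{corollary}\label{cor:finster}
Consider any supply and any cost function graph with increasing incremental costs in the model of \citet{Finster}. An equilibrium exists for all superadditive buyers if and only if $C$ is subadditive and either $\Omega=(1,\dots,1)$ or $n\le2$.
\end{corollary}

\begin{proof}
Let $G$ be complete and positive. If $n\ge3$ and some variety is multi-unit, then (i) fails and the last part of Theorem~\ref{th:main} applies. Otherwise (i) and (ii) hold, $C$ has the form \eqref{eq:cost}, and (iii) says that $C$ is subadditive.
\end{proof}

The exception in (ii) for exactly two units depends on package prices.

\begin{example}\label{ex:star}
Let $G$ be the positive star with center $d$ and leaves $a,b,c$. There are two units of $d$, one of each leaf, and no costs. For each pair of leaves, one buyer values $d$ at $2$ and each of these two leaves at $3$, plus $2$ for each of them that he holds together with $d$. A fourth buyer values only $d$, at $4$. Theorem~\ref{th:main} gives an equilibrium. However, each buyer's value is at most $4$ per item, and the only nonempty packages that attain this are $dab$, $dac$, $dbc$, and $d$. Half a copy of each exhausts the supply and yields $20$, while every allocation yields less. So no equilibrium in item prices exists \citep{BM}.
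\end{example}

\subsection{Constructing an Equilibrium}

Assume (i)--(iii). We turn an admissible lottery into a lottery over allocations with at least the same welfare. To this end, we cut $G$ into three kinds of connected subgraphs, called \emph{pieces}.
\begin{itemize}
\item A \emph{cluster} is a component of the graph formed by the single-unit varieties and the positive edges between them. It owns the cliques $Q\in\Q$ that it contains.
\item Each component of the subgraph induced by the multi-unit varieties forms a piece together with all edges that meet it and their endpoints. It owns these edges and its multi-unit singletons.
\item Each negative edge between single-unit varieties is a piece, which owns that edge.
\end{itemize}

\begin{lemma}\label{lem:pieces}
Under (i) and (ii), every term is owned by exactly one piece. Every piece is a cluster, a path, or a positive star with a two-unit center and single-unit leaves. The pieces can be ordered so that each shares at most one variety with the union of its predecessors, and every shared variety is single-unit.
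\end{lemma}

Let $y_{lQ}(\sigma)$ be the number of pairs $(l,S)\in\sigma$ with $S\supseteq Q$. Then $w=\sum_P w_P$, where
\[
w_P(\sigma)=\sum_{Q\text{ owned by }P}\Big[\sum_l\alpha^l_Q\,y_{lQ}(\sigma)-f_Q\Big(\sum_l y_{lQ}(\sigma)\Big)\Big].
\]
For an allocation, $w_P$ depends only on the columns of the varieties in $P$.

\begin{lemma}\label{lem:round}
Let $\sigma$ be drawn from an admissible lottery, and let $x_{lQ}=\E\,y_{lQ}(\sigma)$. For each piece $P$, there is a random allocation $z$ of the varieties in $P$ such that $\E\,z_{lj}=x_{lj}$ for all $l$ and all $j\in P$, and $\E\,w_P(z)\ge\E\,w_P(\sigma)$.
\end{lemma}

The proof merges packages on clusters, rounds a network flow on paths, and exchanges units between two outcomes of the lottery on stars.

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:round} to an optimal admissible lottery. In every piece that contains a single-unit variety $j$, this unit goes to buyer $l$ with probability $x_{lj}$ and is unsold with the remaining probability. So column $j$ has the same distribution in all these pieces.

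Draw the allocations of the pieces in the order of Lemma~\ref{lem:pieces}. If a piece shares a variety with its predecessors, draw its allocation conditionally on the column already drawn. Each piece then retains its distribution from Lemma~\ref{lem:round}. The result is a random allocation of all varieties with expected welfare at least $W^*$. Hence $W=W^*$, and Proposition~\ref{prop:dual} provides the prices.
\end{proof}

\subsection{Obstructions to Equilibrium}

For a valuation $g$, let $D(g)=\arg\max_X\{g(X)-n|X|\}$ be its demand at a price of $n$ per item. We use three kinds of \emph{test valuations}.
\begin{itemize}
\item A \emph{rigid} buyer of $S$ has $g(X)=2n|X\cap S|$ and demands only $S$.
\item A \emph{flexible} buyer of $S$ has $g(X)=n|X\cap S|$ and demands exactly the subsets of $S$.
\item Let $\tau$ be a tree in $G$, possibly a single vertex. Its vertex set $V(\tau)$ splits uniquely into two \emph{sides}, one possibly empty, such that exactly its negative edges run between them. Let $\mathrm{cut}^\pm(X)$ count its positive and negative edges with exactly one end in $X$. The \emph{tree} buyer of $\tau$ has
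\[
g(X)=n|X\cap V(\tau)|-\mathrm{cut}^+(X)+\mathrm{cut}^-(X)
\]
and demands exactly the two sides.
\end{itemize}
These valuations are integer-valued, and they are monotone because all degrees are below $n$. Their only interaction coefficients are $2$ on positive and $-2$ on negative edges, so they follow $G$. An allocation is \emph{tight} if it exhausts the supply and gives each buyer $l$ a package in $D(g^l)$.

\begin{lemma}\label{lem:test}
Let $C$ be any cost function. Take test valuations $g^l$ and a pair $T_l,T'_l\in D(g^l)$ for each buyer. Suppose that these $2L$ packages can be split into multisets $k$ and $k'$, each of which uses exactly the supply. Suppose also that every tight allocation, if there is any, costs more than $(C(k)+C(k'))/2$. Then the valuations $\Lambda g^l$ admit no equilibrium for any $\Lambda>\max C-\min C$.
\end{lemma}

\begin{proof}
Let $\bar g=n\sum_j\Omega_j+\sum_l\max_X\{g^l(X)-n|X|\}$. The buyers' total value is $\Lambda\bar g$ in a tight allocation and at most $\Lambda(\bar g-1)$ in any other. Assign each of the $2L$ packages to its buyer. The fair lottery between the two resulting relaxed allocations is admissible, and its welfare is $\Lambda\bar g-(C(k)+C(k'))/2$. This exceeds the welfare of every allocation.
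\end{proof}

A rigid buyer of $S$, with one copy of $S$ in each of $k$ and $k'$, removes these items from the problem. It is therefore enough to build an example on any \emph{residual supply} $\omega\le\Omega$. Table~\ref{tab:stars} gives the examples needed when (ii) fails. The appendix verifies them and treats (i) and (iii).

\begin{table}[ht]
\centering\small
\begin{tabular}{cclll}
\toprule
Signs & $\omega$ & Pairs $(T_l,T_l')$ & $k$ & $k'$\\
\midrule
$+++$ & $3,1,1,1$ & $(da,\emptyset),(db,\emptyset),(dc,\emptyset),(dabc,\emptyset),(d,d)$ & $da,db,dc$ & $dabc,d,d$\\
$+++$ & $2,2,1,1$ & $(da,\emptyset),(db,\emptyset),(dc,\emptyset),(dabc,\emptyset),(a,a)$ & $da,dabc$ & $db,dc,a,a$\\
$++-$ & $2,1,1,1$ & $(da,c),(db,c),(dab,\emptyset),(d,\emptyset)$ & $da,db,c$ & $dab,d,c$\\
$+--$ & $2,1,1,1$ & $(da,b),(da,c),(d,bc),(d,\emptyset)$ & $da,d,b,c$ & $da,d,bc$\\
$---$ & $2,1,1,1$ & $(d,a),(d,b),(d,c),(d,abc)$ & $d,d,a,b,c$ & $d,d,abc$\\
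\bottomrule
\end{tabular}
\caption{Obstructions at a variety $d$ with neighbors $a,b,c$. The signs are those of $da,db,dc$, and $\omega$ lists the residual supply of $d,a,b,c$. The pairs $(d,d)$ and $(a,a)$ belong to rigid buyers, all others to tree buyers.}
\label{tab:stars}
\end{table}

\subsection{General Partition Preferences}

With unit supply, incremental costs are additive across packages. This restriction can be dropped as well. Call $C$ \emph{monotone} if selling a further item, alone or within a package that is already sold, never lowers it.

\begin{proposition}\label{prop:partition}
Let $\Omega=(1,\dots,1)$ and let $C$ be any cost function. If $C$ is subadditive and the buyers are superadditive, then $p(S)=\max_l v^l(S)$ are equilibrium prices. If $C$ is monotone and not subadditive, there are nonnegative superadditive valuations that admit no equilibrium.
\end{proposition}

Thus, for $n\ge3$, Corollary~\ref{cor:finster} holds for every monotone cost function.

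\section{Approximate Equilibrium}\label{sec:approx}

We now allow all varieties to interact and bound the uplift for an arbitrary supply.

\begin{definition}
A market is \emph{supermodular} if, whenever $k+S+T\in\K$,
\begin{align*}
v^l(S\cup T)+v^l(S\cap T)&\ge v^l(S)+v^l(T)\quad\text{for all }l,\\
C(k+(S\cup T)+(S\cap T))&\le C(k+S+T).
\end{align*}
\end{definition}

With unit supply, $S$ and $T$ are disjoint, and these are exactly Finster's hypotheses. For any supply, the second inequality holds if $C$ is incremental with nonpositive packaging costs, since the replacement preserves each $r_j$ and weakly raises every other $r_Q$. Let $H_m=\sum_{t=1}^m1/t$, with $H_0=0$.

\begin{theorem}\label{th:gap}
Let $m=\max_j\Omega_j$.
\begin{itemize}
\item[(a)] Every supermodular market with an incremental cost function satisfies
\[
W^*\le\min\{m,\;H_{m-1}+2\}\,W .
\]
\item[(b)] For every $m$, some market with single-minded buyers, zero costs, and $m$ units per variety satisfies $W^*>(H_m-1)W$.
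\item[(c)] With superadditive buyers, zero costs, and two units per variety, $W^*/W$ is unbounded.
\end{itemize}
\end{theorem}

The markets in (b) are supermodular. By Proposition~\ref{prop:dual}, the worst ratio of minimum uplift to welfare in the markets of (a) therefore lies between $H_m-2$ and $H_{m-1}+1$. For $m=1$, part (a) is again Finster's theorem.

\section{Discussion}\label{sec:discussion}

\paragraph{Buyers with several packages.}
In Finster's general model, a buyer may consist of several one-package agents, among whom he distributes his purchases optimally. Our existence results extend to such buyers if the agents satisfy the hypotheses and adding a package never lowers $C$. In that case, no package with a negative price is sold in equilibrium, and raising all negative prices to zero preserves the equilibrium. At nonnegative prices, a buyer optimizes whenever all his agents do.

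\paragraph{Relabeling copies.}
One can always treat the copies of a variety as distinct varieties. This does not reduce our problem to unit supply, because a buyer who wants just one copy regards the copies as substitutes. Example~\ref{ex:triangle} shows that existence can indeed be lost.

\paragraph{Limitations.}
Costs are finite on $\K$ throughout, so outright bans on packages are not covered. We do not determine the additive constant in Theorem~\ref{th:gap}. Our prices come from a linear program, and we do not provide an ascending auction for the multi-unit markets.

\section{Conclusion}\label{sec:conclusion}

For every supply, interaction graph, and incremental cost function supported on that graph, we have determined whether package-linear prices are guaranteed to clear the market. Arbitrary complementarities can be accommodated among unique goods. Multiple units and substitutes can be accommodated away from cycles, subject to an exact limit on branching at multi-unit varieties. In supermodular markets outside this class, the worst-case uplift grows logarithmically in the number of units per variety.

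\begin{thebibliography}{99}

\bibitem[Baldwin and Klemperer(2019)]{BK}
Baldwin, E. and P. Klemperer (2019). Understanding preferences: ``demand types'', and the existence of equilibrium with indivisibilities. \emph{Econometrica} 87, 867--932.

\bibitem[Bikhchandani and Mamer(1997)]{BM}
Bikhchandani, S. and J. W. Mamer (1997). Competitive equilibrium in an exchange economy with indivisibilities. \emph{Journal of Economic Theory} 74, 385--413.

\bibitem[Bikhchandani and Ostroy(2002)]{BO}
Bikhchandani, S. and J. M. Ostroy (2002). The package assignment model. \emph{Journal of Economic Theory} 107, 377--406.

\bibitem[Brandenburg et~al.(2021)]{BHT}
Brandenburg, M.-C., C. Haase, and N. M. Tran (2021). Competitive equilibrium always exists for combinatorial auctions with graphical pricing schemes. arXiv:2107.08813.

\bibitem[Budish et~al.(2013)]{BCKM}
Budish, E., Y.-K. Che, F. Kojima, and P. Milgrom (2013). Designing random allocation mechanisms: theory and applications. \emph{American Economic Review} 103, 585--623.

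\bibitem[Candogan et~al.(2015)]{COP15}
Candogan, O., A. Ozdaglar, and P. A. Parrilo (2015). Iterative auction design for tree valuations. \emph{Operations Research} 63, 751--771.

\bibitem[Candogan et~al.(2018)]{COP18}
Candogan, O., A. Ozdaglar, and P. A. Parrilo (2018). Pricing equilibria and graphical valuations. \emph{ACM Transactions on Economics and Computation} 6(1).

\bibitem[Danilov et~al.(2001)]{DKM}
Danilov, V., G. Koshevoy, and K. Murota (2001). Discrete convexity and equilibria in economies with indivisible goods and money. \emph{Mathematical Social Sciences} 41, 251--273.

\bibitem[Dobzinski et~al.(2014)]{DFTW}
Dobzinski, S., M. Feldman, I. Talgam-Cohen, and O. Weinstein (2014). Welfare and revenue guarantees for competitive bundling equilibrium. arXiv:1406.0576.

\bibitem[Finster(2025)]{Finster}
Finster, S. (2025). Selling multiple complements with packaging costs. arXiv:2306.14247, version of 8 February 2025.

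\bibitem[Gribik et~al.(2007)]{GHP}
Gribik, P. R., W. W. Hogan, and S. L. Pope (2007). Market-clearing electricity prices and energy uplift. Working paper, Harvard University.

\bibitem[Khuller et~al.(1999)]{KMN}
Khuller, S., A. Moss, and J. Naor (1999). The budgeted maximum coverage problem. \emph{Information Processing Letters} 70, 39--45.

\bibitem[Lahaie and Parkes(2009)]{LP}
Lahaie, S. and D. C. Parkes (2009). Fair package assignment. In \emph{Auctions, Market Mechanisms and Their Applications}. Springer.

\bibitem[Lang and Yang(2026)]{LY}
Lang, X. and Z. Yang (2026). Utility functions, competitive equilibrium, and indivisibility. arXiv:2612.32975.

\bibitem[Parkes(1999)]{Parkes}
Parkes, D. C. (1999). \emph{i}Bundle: an efficient ascending price bundle auction. In \emph{Proceedings of the 1st ACM Conference on Electronic Commerce}, 148--157.

\bibitem[Schrijver(1986)]{Schrijver}
Schrijver, A. (1986). \emph{Theory of Linear and Integer Programming}. Wiley.

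\bibitem[Sun and Yang(2014)]{SY}
Sun, N. and Z. Yang (2014). An efficient and incentive compatible dynamic auction for multiple complements. \emph{Journal of Political Economy} 122, 422--466.

\bibitem[Vorob'ev(1962)]{Vorobev}
Vorob'ev, N. N. (1962). Consistent families of measures and their extensions. \emph{Theory of Probability and Its Applications} 7, 147--163.

\end{thebibliography}

\appendix

\section{Proofs}

\subsection{Proofs for Section~\ref{sec:existence}}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
By (i), a clique that contains a multi-unit variety has at most two elements. Every other clique in $\Q$ lies in one cluster. Each negative edge lies in one piece of the second or third kind. This proves the first claim. The pieces are edge-disjoint, and by (i) no edge of a piece other than a cluster lies on a cycle of $G$.

A piece of the second kind is therefore a tree. Its single-unit varieties are leaves, since two edges from one of them into the multi-unit component would close a cycle. If all its multi-unit varieties have degree at most two, it is a path. Otherwise it is a star of the stated form, by (ii). Each multi-unit variety lies in only one piece.

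Consider the bipartite graph that joins each piece to its varieties, and suppose that it has a cycle. Clusters are disjoint, so the cycle passes through a piece $P$ that is not a cluster, between two distinct varieties $i$ and $j$. Then $i$ and $j$ are joined by a path in $P$ and by a walk that uses no edge of $P$. So an edge of $P$ lies on a cycle of $G$, a contradiction. Hence the bipartite graph is a forest. Root each of its components at a piece, and order the pieces by their distance from the root. A piece then shares only its parent variety with earlier pieces.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Admissibility and feasibility give $0\le x_{lj}\le1$ and $\sum_l x_{lj}\le\Omega_j$.

\medskip\noindent\textbf{Case 1: a cluster $U$.}
Let $k|_U$ be the multiset of nonempty sets $S\cap U$ with $(l,S)\in\sigma$. Then
\[
w_U(\sigma)=\sum_{(l,S)\in\sigma}v^l_+(S\cap U)-C_+(k|_U).
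\]
The sets $S\cap U$ are pairwise disjoint. Give each buyer the union of his sets. This is an allocation with $z_{lj}=y_{lj}(\sigma)$. It does not lower $w_U$, since $v^l_+$ is superadditive and $C_+$ is subadditive.

\medskip\noindent\textbf{Case 2: a path.}
Number its varieties $1,\dots,q$ in order. For an edge $e=\{j,j+1\}$, put
\[
\hat x_{le}=\begin{cases}\min\{x_{lj},x_{l,j+1}\}&\text{if }e\in E^+,\\ (x_{lj}+x_{l,j+1}-1)^+&\text{if }e\in E^-.\end{cases}
\]
We claim that there is a random $0/1$ matrix $z$ with the following two properties:
\begin{itemize}
\item[(R1)] $\E\,z_{lj}=x_{lj}$, and $\E\,z_{lj}z_{l,j+1}=\hat x_{le}$ for $e=\{j,j+1\}$;
\item[(R2)] each count $\sum_l z_{lj}$ and $\sum_l z_{lj}z_{l,j+1}$ always equals the floor or the ceiling of its mean.
\end{itemize}

The claim proves this case. By (R2), $z$ is an allocation, and the expected cost of each term is $f_Q$ evaluated at the mean count. We have
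\[
(y_{lj}+y_{l,j+1}-\nu_l)^+\le y_{le}\le\min\{y_{lj},y_{l,j+1}\}.
\]
Taking expectations gives $\hat x_{le}\ge x_{le}$ on positive edges and $\hat x_{le}\le x_{le}$ on negative edges. By \eqref{eq:signs} and the opposite signs on $E^-$, in both cases $\alpha^l_e\hat x_{le}\ge\alpha^l_ex_{le}$ and $f_e(\sum_l\hat x_{le})\le f_e(\sum_l x_{le})$. Jensen's inequality gives $f_Q(\sum_l x_{lQ})\le\E f_Q(\sum_l y_{lQ})$ for every term. Hence $\E\,w_P(z)\ge\E\,w_P(\sigma)$.

To prove the claim, choose $F\subseteq\{1,\dots,q\}$ such that the negative edges of the path are those with exactly one end in $F$. Let $\xi_{lj}=1-x_{lj}$ for $j\in F$ and $\xi_{lj}=x_{lj}$ otherwise, and let $\xi_{l0}=\xi_{l,q+1}=0$. Build a network with nodes $(l,j)$, $\mathrm{in}_j$, $\mathrm{out}_j$, $s_j$, and $s'_j$ for $0\le j\le q$, and with the following flows:
\begin{align*}
(l,j-1)\to(l,j)&:\ \xi_{lj}, & s'_j\to s_{j-1}&:\ \textstyle\sum_l\xi_{lj} &&(1\le j\le q),\\
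(l,j)\to\mathrm{out}_j&:\ (\xi_{lj}-\xi_{l,j+1})^+, & \mathrm{in}_j\to(l,j)&:\ (\xi_{l,j+1}-\xi_{lj})^+ &&(0\le j\le q).
\end{align*}
Let $X_j$ be the total flow into $\mathrm{out}_j$ and $Y_j$ the total flow out of $\mathrm{in}_j$. For each $0\le j\le q$, add three arcs:
\begin{align*}
&\mathrm{out}_j\to s_j:X_j, && s'_j\to\mathrm{in}_j:Y_j, && s_j\to s'_j:\textstyle\sum_l\max\{\xi_{lj},\xi_{l,j+1}\} &&\text{if }j,j+1\in F,\\
&\mathrm{out}_j\to s'_j:X_j, && s_j\to\mathrm{in}_j:Y_j, && s_j\to s'_j:\textstyle\sum_l\min\{\xi_{lj},\xi_{l,j+1}\} &&\text{otherwise.}
\end{align*}
Flow is conserved at every node. The circulations between integer lower and upper bounds form a polytope with integer vertices \citep[Chapter~19]{Schrijver}. So our circulation is the mean of a random integer circulation that rounds the flow on every arc up or down.

Let $\zeta_{lj}\in\{0,1\}$ be the rounded flow on $(l,j-1)\to(l,j)$, with $\zeta_{l0}=\zeta_{l,q+1}=0$. At least one of the arcs $(l,j)\to\mathrm{out}_j$ and $\mathrm{in}_j\to(l,j)$ has flow zero, and it stays zero. Conservation therefore forces every arc to carry the expression displayed above, with $\zeta$ in place of $\xi$.

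Put $z_{lj}=1-\zeta_{lj}$ for $j\in F$ and $z_{lj}=\zeta_{lj}$ otherwise. Then
\[
z_{lj}z_{l,j+1}=\begin{cases}
\min\{\zeta_{lj},\zeta_{l,j+1}\}=\zeta_{lj}-(\zeta_{lj}-\zeta_{l,j+1})^+ & j\notin F,\ j+1\notin F,\\
(\zeta_{lj}-\zeta_{l,j+1})^+ & j\notin F,\ j+1\in F,\\
(\zeta_{l,j+1}-\zeta_{lj})^+ & j\in F,\ j+1\notin F,\\
1-\max\{\zeta_{lj},\zeta_{l,j+1}\}=1-\zeta_{lj}-(\zeta_{l,j+1}-\zeta_{lj})^+ & j\in F,\ j+1\in F.
\end{cases}
\]
Each expression is affine in the arc flows. Its mean is thus the same expression in $\xi$, which equals $\hat x_{le}$. This proves (R1). Each count in (R2) is the flow on a single arc, or $L$ minus such a flow. This proves (R2).

\medskip\noindent\textbf{Case 3: a positive star with a two-unit center $d$.}
For a nonnegative integer matrix $y=(y_{lj})_{j\in P}$ with column sums at most $\Omega_j$, let
\[
\Phi(y)=\sum_l\alpha^l_dy_{ld}-f_d\Big(\sum_l y_{ld}\Big)+\sum_{\text{leaves }j}\ \sum_l\big(\alpha^l_{dj}-f_{dj}(1)\big)\min\{y_{ld},y_{lj}\}.
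\]
The coefficients of the minima are nonnegative by \eqref{eq:signs}, and $r_{dj}\le1$ for each leaf $j$. Hence $\Phi(y(\sigma))\ge w_P(\sigma)$, and $\Phi=w_P$ on allocations. It suffices to remove all entries equal to $2$ from the random matrix $y(\sigma)$, without changing its mean or lowering $\E\,\Phi$.

Fix a buyer $l$. Since $y_{ld}\in\{0,1,2\}$ has mean at most one, $\Pr(y_{ld}=2)\le\Pr(y_{ld}=0)$. Splitting probabilities if necessary, match each outcome $y$ with $y_{ld}=2$ to its own, equally likely outcome $y'$ with $y'_{ld}=0$. In $y$, buyer $l$ holds both units of $d$. Let $a,b\ne l$ be the holders of the two units in $y'$; they may coincide, and either may be ``nobody''.

Replace $y,y'$ by the following allocations $z,z'$. Give $d$ to $l$ and $a$ in $z$, and to $l$ and $b$ in $z'$. If $a$ is a buyer who holds the leaf $j$ in $y'$, put column $j$ of $y'$ in $z$ and column $j$ of $y$ in $z'$. For every other leaf, put the column of $y$ in $z$ and that of $y'$ in $z'$. Then $z+z'=y+y'$. Every unit of a leaf whose holder also held $d$ still has this property. The total sales of $d$ are unchanged and are now divided as evenly as possible. As $f_d$ is convex, $\Phi(z)+\Phi(z')\ge\Phi(y)+\Phi(y')$.

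This step removes all entries $2$ of buyer $l$ and creates no new ones. We apply it to each buyer in turn.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th:main}]
In Cases 1--3, we exhibit $k$ and $k'$ and show that no tight allocation exists. Lemma~\ref{lem:test} then applies to every cost function. All units outside the residual supply go to rigid buyers of singletons.

\medskip\noindent\textbf{Case 1: a cycle contains a negative edge $\{i,j\}$.}
The residual supply is one unit of each variety on the cycle. Take the tree buyer of this edge, with pair $(i,j)$. Let $\tau$ be the rest of the cycle, a path from $i$ to $j$ with at least one interior vertex.

Suppose first that $i$ and $j$ lie on the same side $T$ of $\tau$, and let $T'$ be the other side. Add the tree buyer of $\tau$, and a tree buyer with pair $(t,\emptyset)$ for each interior vertex $t$. Let $k$ consist of $T$ and the singletons of $T'$, and let $k'$ consist of $T'$ and the singletons of $T$. In a tight allocation, the first buyer would take exactly one of $i,j$, and the others both or neither. This is impossible.

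If $i$ and $j$ lie on opposite sides, cut $\tau$ at an interior vertex $s$ into two paths that share $s$. Let their sides be $(T_1,T'_1)$ and $(T_2,T'_2)$, with $i\in T_1$ and $j\in T_2$. Then $s$ lies in exactly one of $T_1,T_2$ and in exactly one of $T'_1,T'_2$. Add the tree buyers of the two paths, and a buyer with pair $(t,\emptyset)$ for each interior vertex $t\ne s$. Put $T_1,T_2$ in $k$ and $T'_1,T'_2$ in $k'$. Every vertex other than $s$ is then missing from exactly one of the two multisets, and we put its singleton there. In a tight allocation, $s$ is sold once, so the two path buyers take $T_1,T_2$ or $T'_1,T'_2$. They again take both or neither of $i,j$, which is impossible.

\medskip\noindent\textbf{Case 2: a positive cycle contains a multi-unit variety $d$.}
Let $Z$ be the set of its other vertices, and let $b\in Z$ be next to $d$ on the cycle. The residual supply is two units of $d$ and one of each variety in $Z$. Let $T_1=\{d,b\}$ and $T_2=\{d\}\cup(Z\setminus\{b\})$. Take tree buyers with pairs $(T_1,\emptyset)$, $(T_2,\emptyset)$, and $(Z,\emptyset)$, and a rigid buyer of $d$. Let $k=\{T_1,T_2\}$ and $k'=\{Z,d,d\}$. A tight allocation would sell exactly one of $T_1,T_2$. It could then not sell $Z$, and part of $Z$ would be left over.

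\medskip\noindent\textbf{Case 3: (ii) fails at $d$.}
If all edges at $d$ are positive, then $\Omega_d\ge3$ or some neighbor $a$ is multi-unit, and the first or second row of Table~\ref{tab:stars} applies. Otherwise, choose three edges at $d$ including a negative one, and one of the last three rows applies. In each row, $k$ and $k'$ split the listed packages and use exactly $\omega$.

No row admits a tight allocation. In the first row, selling each leaf once uses two or four units of $d$. In the second, selling exactly the supply of $d,b,c$ uses one or three units of $a$. In the third and fourth, the total number of units of $a,b,c$ sold is even. In the fifth, selling each leaf once uses one or three units of $d$.

\medskip
It remains to treat the failure of (iii) when (i) and (ii) hold.

\medskip\noindent\textbf{Case 4: $f_e$ is not nondecreasing for some $e=\{i,j\}\in E^-$.}
By convexity, $f_e(1)<0$. Leave one unit each of $i$ and $j$, and give the remaining singletons $h$ to rigid buyers. Take the tree buyer of $e$, with pair $(i,j)$, and a flexible buyer of $e$, with pair $(e,\emptyset)$. Let $k=h+\{i\}+\{j\}$ and $k'=h+e$. Every tight allocation sells $k$, and $C(k')=C(k)+f_e(1)<C(k)$. So Lemma~\ref{lem:test} applies.

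\medskip\noindent\textbf{Case 5: $C_+$ is not subadditive.}
We first find a set $U$ spanned by a positive tree, disjoint nonempty sets $A,B\subseteq U$, and a multiset $h$ that uses all supply except one unit of each variety in $U$, such that
\begin{equation}\label{eq:split}
C(h+A+B+R)<C(h+(A\cup B)+R),\qquad R:=U\setminus(A\cup B).
\end{equation}
Suppose that merging $S$ and $T$ raises $C_+$. The merger adds one to $r_Q$ for the sets $Q\subseteq S\cup T$ that meet both packages, and it changes no other count. By (i), it must raise the total cost of the terms of some cluster, or the cost of a positive edge $e$ with a multi-unit end.

In the first case, let $U$ be that cluster, $A=S\cap U$, $B=T\cap U$, and let $h$ consist of singletons. The costs of the terms of $U$ are linear, and by (i) no negative edge has both ends in $U$. So \eqref{eq:split} holds. In the second case, the last increment of $f_e$ is positive by convexity. Then \eqref{eq:split} holds with $U=e$, its two singletons as $A$ and $B$, and $h$ consisting of $\Omega_e-1$ copies of $e$ and singletons.

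Take rigid buyers of the packages in $h$, flexible buyers of $A\cup B$ and of $R$ with pairs $(A,B)$ and $(R,\emptyset)$, and a tree buyer with pair $(U,\emptyset)$. Multiply these valuations by $\Lambda$. Then add $\delta=C(h+U)-C(h+(A\cup B)+R)$ to the tree buyer's coefficient of one variety in $U$. For large $\Lambda$, his valuation remains monotone, and all efficient allocations are tight.

There are two tight allocations, which sell $h+U$ and $h+(A\cup B)+R$. With $\bar g$ as in Lemma~\ref{lem:test}, both have welfare $\Lambda\bar g-C(h+(A\cup B)+R)$. The fair lottery between $h+U$ and $h+A+B+R$, assigned according to the pairs, is admissible. Its welfare is
\[
\Lambda\bar g-\tfrac12\big[C(h+(A\cup B)+R)+C(h+A+B+R)\big],
\]
which is larger by \eqref{eq:split}. Hence $W^*>W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
If $C$ is subadditive, merging each buyer's packages turns a relaxed allocation into an allocation with at least the same welfare. So $\Pi(0)=W$, and $u=0$ is optimal in \eqref{eq:dual}. Proposition~\ref{prop:dual} gives the first claim.

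Now suppose that $C$ is monotone and that $C(h+A+B)<C(k)$ for $k=h+(A\cup B)$. Fix $\Lambda>\max C-\min C$. For each package $T$ in $k$, take a buyer with valuation $\Lambda|X\cap T|$. Let $W_0=\Lambda\sum_{T\in k}|T|-C(k)$, and add a single-minded buyer with value $W_0+C(\{N\})>0$ for $N$.

Selling $N$ to the last buyer yields $W_0$. In any other allocation, either some buyer misses an item of his set $T$, or the cost is at least $C(k)$ by monotonicity. Hence $W=W_0$. Consider the relaxed allocation that sells $h$ to its buyers and sells $A$ and $B$ separately to the buyer of $A\cup B$. It yields more than $W_0$, and its fair lottery with the sale of $N$ is admissible. So $W^*>W$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:approx}}

\begin{proof}[Proof of Theorem~\ref{th:gap}(a)]
For $k\in\K$, define the cost share of a package $S$ by
\[
\gamma_k(S)=\sum_{\emptyset\ne Q\subseteq S}\frac{f_Q(r_Q(k))}{r_Q(k)},
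\]
where $0/0=0$ throughout this proof. The shares of the packages in $k$ add up to $C(k)$. A \emph{layer of depth} $t\in\{1,\dots,m\}$ consists of an allocation $(S_l)$, with multiset $h$, and a multiset $k\in\K$ such that $t\,r_Q(h)\le r_Q(k)$ for all $Q$. Its \emph{surplus vector} is given by $\beta_l=(v^l(S_l)-\gamma_k(S_l))^+$. There are finitely many layers.

\medskip\noindent\textbf{Step 1.} \emph{If layers with depths $t_i$ and surplus vectors $\beta^i$ satisfy $\sum_i1/t_i\le1$, then $\sum_l\max_i\beta^i_l\le W$.}

Give each buyer with $\max_i\beta^i_l>0$ his package from a layer that attains the maximum, and give the others nothing. Let $h^i$ be the multiset of packages taken from layer $i$, and let $k^i\in\K$ be the multiset that defines the shares in that layer. For each $Q$, put $\lambda_i=r_Q(h^i)/r_Q(k^i)\le1/t_i$. Then $r_Q(\sum_ih^i)=\sum_i\lambda_ir_Q(k^i)\le\Omega_Q$, so we have an allocation. Since $f_Q$ is convex with $f_Q(0)=0$,
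\[
f_Q\Big(r_Q\Big(\sum_ih^i\Big)\Big)\le\sum_i\lambda_if_Q(r_Q(k^i))=\sum_ir_Q(h^i)\frac{f_Q(r_Q(k^i))}{r_Q(k^i)} .
\]
Summing over $Q$ shows that the cost is at most the sum of the shares. So the welfare is at least $\sum_l\max_i\beta^i_l$.

\medskip\noindent\textbf{Step 2.} \emph{For $u\ge0$, let $\Gamma_t(u)$ be the maximum of $\sum_l(\beta_l-u_l)^+$ over the layers of depth $t$. Then $\Pi(u)\le\sum_{t=1}^m\Gamma_t(u)$.}

Among the relaxed allocations that attain $\Pi(u)$, choose $\sigma$ to maximize $\sum_{(l,S)\in\sigma}|S|^2$. Suppose that a buyer has two packages, neither of which contains the other. Replace them by their union and intersection, dropping the latter if it is empty. This preserves feasibility, does not lower the objective in \eqref{eq:dual}, and raises the sum of squares, a contradiction.

So each buyer's packages form a chain $S_{l1}\supseteq S_{l2}\supseteq\cdots$. The chain has at most $m$ members, since they all share a variety; pad it with empty sets to length $m$. Let $k=k(\sigma)$. If $S_{lt}$ contains $Q$, then so do $S_{l1},\dots,S_{lt}$. Hence $(S_{lt})_l$ and $k$ form a layer of depth $t$, and
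\[
\Pi(u)=\sum_{t=1}^m\ \sum_{l:\,S_{lt}\ne\emptyset}\big(v^l(S_{lt})-\gamma_k(S_{lt})-u_l\big)\le\sum_{t=1}^m\Gamma_t(u).
\]
By Step 1, $\Gamma_t(u)\le W$ for all $t$. Taking $u=0$ in \eqref{eq:dual} now gives $W^*\le mW$.

\medskip\noindent\textbf{Step 3.}
Start from $u=0$. As long as some layer of depth $t\ge2$ has a \emph{gain} $\sum_l(\beta_l-u_l)^+>W/(t-1)$, select it and replace each $u_l$ by $\max\{u_l,\beta_l\}$. No layer is selected twice, so the process stops. For any nonempty set $I$ of selected layers, $\sum_l\max_{i\in I}\beta^i_l$ is at least the sum of their gains. Indeed, omitting the other layers from the process can only increase these gains.

We claim that the selected depths satisfy $\sum_i1/t_i\le1$. Otherwise, sort the selected layers by increasing depth. Let $I$ be the longest initial segment with $\sum_{i\in I}1/t_i\le1$, and let $T$ be the depth of the next layer. Then $I\neq\emptyset$, $t_i\le T$ for $i\in I$, and $\sum_{i\in I}1/t_i>1-1/T$. Therefore
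\[
\sum_l\max_{i\in I}\beta^i_l>\sum_{i\in I}\frac{W}{t_i-1}\ge\frac{T}{T-1}\sum_{i\in I}\frac{W}{t_i}\ge W,
\]
which contradicts Step 1.

By the claim and Step 1, the final vector $u$ satisfies $\sum_lu_l\le W$. Moreover, $\Gamma_1(u)\le W$ and $\Gamma_t(u)\le W/(t-1)$ for $t\ge2$. Step 2 and \eqref{eq:dual} give $W^*\le(H_{m-1}+2)W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}(b)]
For $s,t\in\{1,\dots,m\}$, take a group $B_{st}$ of $q$ buyers. There is one variety, with $m$ units, for each nonempty set $J$ of buyers such that
\[
\sum_t t\,|J\cap B_{st}|\le m\qquad\text{for every }s.
\]
A buyer $l\in B_{st}$ is single-minded. He wants the package of all varieties $J\ni l$, and his value is $\theta_t=\lfloor m/t\rfloor-\lfloor m/(t+1)\rfloor\ge0$.

Draw $s$ uniformly and, for each $t$, give every buyer in $B_{st}$ exactly $t$ copies of his package. This is feasible by the definition of the varieties, and it is admissible because $t/m\le1$. Hence
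\[
W^*\ge q\sum_t t\,\theta_t=q\sum_t\lfloor m/t\rfloor .
\]

Now fix an allocation. For each $s$, let $t_s$ be the least $t$ such that at least $m$ buyers in $B_{st}$ are served, or $m+1$ if there is none. Choose $\lfloor m/t_s\rfloor$ served buyers from $B_{st_s}$ whenever $t_s\le m$. Unless it is empty, the set of all chosen buyers is a variety, and each of them holds a unit of it. So $\sum_s\lfloor m/t_s\rfloor\le m$.

For each $s$, the groups with $t\ge t_s$ contribute at most $q\lfloor m/t_s\rfloor$ to welfare, and the other groups at most $m\sum_t\theta_t=m^2$. Thus $W\le qm+m^3$. Since $\frac1m\sum_t\lfloor m/t\rfloor>H_m-1$, the claim follows for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}(c)]
There is one variety, with two units, for each nonempty set $J$ of cells of a $q\times q$ array with at most two cells in each row. Let $S_{li}$ be the package of all varieties that contain the cell $(l,i)$. Buyer $l\in\{1,\dots,q\}$ has value $1$ for every package that contains some $S_{li}$, and value $0$ otherwise. His valuation is monotone and any two of his sets $S_{li}$ intersect, so it is superadditive.

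For each $l$, the packages $S_{l1},\dots,S_{lq}$ are jointly feasible. Giving them all to a uniformly drawn buyer $l$ is admissible, so $W^*\ge q$. Any three sets $S_{li}$ of three distinct buyers share a variety, so $W\le2$.
\end{proof}

\end{document}
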